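# Simple Cohen–Macaulay singularities of codimension two: a short proof and corrected lists

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A singularity is *simple* if it deforms into only finitely many isomorphism classes of singularities. The simple hypersurfaces are Arnold's ADE singularities [Ar]. Giusti [Gi] classified the simple complete intersections, and Frühbis-Krüger [FK] the remaining simple space curves.

Frühbis-Krüger and Neumer [FN] treated all other isolated Cohen–Macaulay singularities of codimension two. To my knowledge theirs is the only proof; see the survey [FZ2]. It runs through fifteen types of linear part and some thirty non-simple families. Simplicity is established by long calculations in versal families, most of which are only outlined.

We give a short proof that needs no such calculation. It also shows that the lists of [FN] must be corrected in dimensions 0, 3 and 4.

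### The theorem

Write $\mathfrak m$ for the maximal ideal. For $r\ge2$, let $g_r(x,y)$ be the monomial $y^k$ or $xy^k$ of weight $r$, where $x,y$ have weights $3,2$. Giusti's simple complete intersection ideals of finite colength in the plane are

$$(x,y^k),\quad (xy,x^p+y^q)_{p,q\ge2},\quad (x^2+y^3,g_r)_{r\ge6},\quad (x^2+y^q,xy^2)_{q\ge4},\quad (x^2,y^4).\tag{G}$$

We use three shapes of matrix:

$$M_1(a_1,a_2,a_3)=\begin{pmatrix}a_1&x_2&x_3\\x_1&a_2&-x_3-a_3\end{pmatrix},$$

$$M_2(\alpha,\beta;c)=\begin{pmatrix}z&y+\alpha&\beta\\c&x&y\end{pmatrix},\qquad M_3(\alpha,\beta,\gamma)=\begin{pmatrix}z&y&\gamma\\y+\alpha&x&z+\beta\end{pmatrix}.$$

In $M_1$, the $a_i$ do not depend on the coordinates $x_1,x_2,x_3$.

**Theorem.** *Let $X\subset(\mathbb C^m,0)$, $m\ne3$, be an isolated Cohen–Macaulay singularity of codimension two that is not a complete intersection. Then $X$ is simple if and only if, in suitable coordinates, it is defined by one of the following ideals or by the maximal minors of one of the following matrices.*

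**Fat points ($m=2$).**

- $(xy,x^p,y^q)$ with $p,q\ge2$, and $(x^2+y^3,g_r,g_{r+1})$ with $r\ge6$.
- $(x^2,xy^2,y^q)$ and $(x^2+y^q,xy^2,y^{q+1})$ with $q\ge4$.
- $(x^2,xy^3,y^4)$, $(x^2,xy^3,y^5)$ and $(x^2+y^4,xy^3,y^5)$.
- $xy\,\mathfrak m+(x^p+y^q)$ with $p,q\ge3$, and $(x^2+y^3)\mathfrak m+(g_r)$ with $r\ge6$.
- $x\mathfrak m^2+(y^q)$ with $q=3,4,5$.

**Surfaces ($m=4$).**

- $M_1(w^j,w^k,w^l)$ with $j,k,l\ge1$.
- $M_2(\alpha,\beta;w^k)$ with $k\ge1$ and $(\alpha,\beta)$ one of
$$(0,w^2+x^l),\ \ (w^l,xw),\ \ (0,xw+w^{l+1})\ \ (l\ge2),\quad (w^2,x^2),\ \ (0,x^2+w^3).\tag{$*$}$$
- $M_3(\alpha,\beta,\gamma)$ with $(\alpha,\beta,\gamma)$ one of $(0,0,xw+w^k)$, $(0,w^k,xw)$, $(w^k,0,xw)$ for $k\ge2$, or $(0,x^2,w^2)$, $(0,0,x^3+w^2)$, $(0,w^2,x^2)$.

**Threefolds ($m=5$).**

- $M_1(f,v,y)$, where $f(y,v)$ is ADE or $f=y+v$.
- $M_1(a_1,a_2,y)$, where $a_1,a_2\in\mathcal C_\ell$ for some $\ell\ge2$ and at least one of them contains the monomial $v^\ell$. The set $\mathcal C_\ell$ consists of $y+v^\ell$, $yv$ and $yv+v^\ell$, together with $v^2+y^k$ and $y^2+v^k$ $(k\ge3)$ if $\ell=2$, and $y^2+v^3$ if $\ell=3$.
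- $M_2(\alpha,\beta+v^2;w)$ with $(\alpha,\beta)$ in $(*)$.
- $M_2(v^2,vw+x^2;w)$, $M_2(v^2,vx+w^2;w)$ and $M_2(0,vw+x^2+v^3;w)$.

**Fourfolds ($m=6$).**

- $M_1(y+h_1,y+h_2,y)$, where $(h_1,h_2)\subset\mathbb C\{u,v\}$ is in (G).
- $M_1(f,y+h,y)$, with $f,h$ as follows.

| $f$ | $h$ | range |
|---|---|---|
| $u^2+g(y,v)$ | $v$ | $g$ ADE |
| $uv+y^l$ | $u^p+v^q$ | $l\ge2$; $p,q\ge1$ |
| $u^2+v^3+y^2$ | $g_r(u,v)$ | $r\ge3$ |
| $u^2+v^3+yv$ | $g_r(u,v)$ | $r\ge6$ |
| $u^2+v^k+yv$ | $uv$ | $k\ge3$ |
| $u^2+yv$ | $v^2$ or $v^3$ | |

### What is new

The surface list agrees with [FN] and consists of Tjurina's rational triple points [Tj]. The other lists differ from those of [FN] (arXiv version) as follows; §9 gives the dictionary.

1. Of the fat points, [FN] has only $(xy,x^p,y^2)$.
2. The threefold $M_2(v^2,w^2+x^2;w)$ is listed in [FN] but is not simple. The simple threefold $M_2(0,vw+x^2+v^3;w)$ is missing there.
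3. The fourfolds with $f=u^2+v^3+y^2$ and $r=4,5$ are missing there.

The proof has three main simplifications.

- Most linear parts are handled at once, by viewing $X$ as a triple of hypersurfaces in $\mathbb C^{m-3}$.
- One cohomological argument gives determinacy for all remaining surfaces.
- Simplicity is characterized by conditions that are visibly open, which replaces the adjacency calculations.

As in [FN], the classifications of curves and of complete intersections are prior results. We do not recompute the Tjurina numbers or adjacency diagrams of [FN].

## 2. Tools

Let $\mathcal O=\mathcal O_{\mathbb C^m,0}$. We use the following standard facts [Sch, FK].

The germ $X$ is defined by the maximal minors of an $n\times(n+1)$ matrix $M$ with entries in $\mathfrak m$, and is a complete intersection exactly when $n=1$. Isomorphism of germs corresponds to equivalence $\sim$ of matrices under coordinate changes and invertible row and column operations. Deformations correspond to perturbations of $M$.

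The module $T^1(M)$ consists of all matrices modulo the partial derivatives of $M$ and the infinitesimal row and column operations. For an isolated singularity, $M$ is finitely determined, and an unfolding that spans $T^1$ is versal. A one-parameter family is trivial exactly when its derivative vanishes in the relative $T^1$.

From [Ar, Gi] we use the list (G), and the fact that the simple isolated complete intersections of dimension at least 2 are the ADE singularities.

**Lemma 1.** *Let $\mathcal F$ be a finite-dimensional affine space of matrices with entries in $\mathfrak m$. If $\mathcal F$ has a simple member, then the family is trivial over some nonempty open subset of $\mathcal F$.*

*Proof.* By [HM], in an analytic family of germs, the locus of fibres isomorphic to a given one is analytic near each of its points, and the family is locally trivial along it. Finitely many such loci cover a neighbourhood of the simple member, so one has an interior point. ∎

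Thus $M$ is not simple if some invariant *varies* in such an $\mathcal F$ through $M$, meaning that it is constant on no open set. We may first replace $M$ by a small perturbation, since small perturbations of simple singularities are simple. Two varying invariants recur.

**Pencils.** Pencils of binary cubics depend on 4 parameters, whereas $\dim PGL_2=3$.

**Flags.** Give $x,y$ weights $2,1$. Flags $\langle Q_1\rangle\subset\langle Q_1,Q_2\rangle$ in $\langle x^2,xy^2,y^4\rangle$ depend on 3 parameters. Automorphisms preserving the tangent line $x=0$ act on them by triangular substitutions in $(x,y^2)$, hence through a group of dimension 2.

For normal forms we use complete transversals (cf. [BKP]). Give the variables positive weights, and give the matrix positions positive weights $d_{ij}=\rho_i+\sigma_j$. A monomial $g$ in position $(i,j)$ has weight $\operatorname{wt}g-d_{ij}$.

**Lemma 2.** *Let $M=P+(\text{terms of positive weight})$ define an isolated singularity, where $P$ has weight $0$. Let $W$ be a set of monomial matrices of positive weight that spans $T^1(P)$ in each positive weight. Then $M\sim P+(\text{a finite linear combination of }W)$.*

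*Proof.* An equivalence of the form "identity plus weight $d>0$" changes the weight $d$ part by the corresponding infinitesimal equivalence of $P$, and fixes lower weights. Treat the weights in increasing order and stop by finite determinacy. ∎

Call a plane curve germ *mild* if it is smooth, a node or an ordinary cusp. Mild germs deform only into mild germs.

**Lemma 3.** *Let $J\subset\mathbb C\{x,y\}$ be a proper ideal of finite colength.*

(a) *If $J$ contains a node $f$, then in suitable coordinates $(f)=(xy)$ and $J/(f)$ is $(x^p+y^q)$ or $(x^p,y^q)$.*

(b) *If $J$ contains a cusp $f$, then in suitable coordinates $(f)=(x^2+y^3)$ and $J/(f)$ is $(g_r)$ or $(g_r,g_{r+1})$.*

(c) *If $J$ has order 2 and no mild element, then in suitable coordinates $J\subset(x,y^2)^2$.*

*Proof.* In (a) and (b), reparametrize the branches so that a general element of $J/(f)$ becomes $x^p+y^q$, respectively $t^r\in\mathbb C\{t^2,t^3\}$. Then $J/(f)$ lies between the two stated ideals, whose quotient has length one.

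In (c), all quadratic parts are degenerate, so they are multiples of one square $x^2$. An element containing $y^3$ would produce a cusp. ∎

**Plan.** In each dimension we define *good* singularities and prove
$$\text{simple}\Rightarrow\text{good}\Rightarrow\text{listed}.$$
Listed singularities are good by inspection. We also prove that a good singularity deforms only into good or ADE singularities. Only finitely many listed ones can occur in a given deformation, because lengths and Milnor numbers, which are semicontinuous, bound all parameters in the lists. Hence good implies simple.

## 3. The Tjurina transform

In §§3–7 we assume $m\ge4$ and $n\ge2$. The locus $\operatorname{rank}M\le n-2$ has codimension at most 6 and lies in $\operatorname{Sing}X$, so $m\le6$.

Put $N=n(n+1)$. Linear parts form a space of dimension $mN$, and their orbits have dimension at most $m^2+n^2+(n+1)^2-2=m^2+2N-1$. If $n\ge3$, then $(m-2)N>m^2-1$, so the linear part varies and $X$ is not simple. **From now on $n=2$.**

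Let $I$ be the ideal of entries of $M$, let $Z=V(I)$, and let $\ell=\dim\mathcal O/I$. Call $Z$ *curvilinear* if its embedding dimension is at most one.

Let $R_1,R_2$ be the rows of $M$. The *Tjurina transform* [Tj, FZ1] is
$$Y=\{R_1=sR_2\}\subset \mathbf P=(\mathbb C^m,0)\times\mathbb P^1 .$$
It is obtained from $X$ by replacing the origin with $E=0\times\mathbb P^1$. It is a local complete intersection, so perturbations of $M$ deform it flatly. The following sequence was used for threefolds in [FZ1].

**Lemma 4.** *There is an exact sequence $0\to H^1(\Theta_Y)\to T^1(M)\to H^0(\mathcal T^1_Y)\to0$.*

*Proof.* On $\mathbf P$, every coherent quotient of a sum of sheaves $\mathcal O(j)$ with $j\ge-1$ has $H^1=0$. Apply this to the Koszul presentation $\mathcal O(-2)^3\to\mathcal O(-1)^3\to\mathcal I_Y\to0$. It shows that sections of $\mathcal O_Y(j)$ lift to $\mathbf P$ for $j\ge0$, and that $H^0(\mathcal O_Y(1))$ is $\mathcal O^2$ modulo the columns of $M$.

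Vector fields on $\mathbb P^1$ act as row operations. Hence $T^1(M)$ is the cokernel, on global sections, of the middle map in
$$0\to\Theta_Y\to\Theta_{\mathbf P}|_Y\to\mathcal O_Y(1)^3\to\mathcal T^1_Y\to0 .$$
Both $\Theta_{\mathbf P}|_Y$ and its image have $H^1=0$, and the lemma follows. ∎

By Kronecker's theorem on pencils [Ga], the linear part of $M$ is equivalent to a juxtaposition of blocks in disjoint variables. Each block has the form
$$\begin{pmatrix}x_0&\cdots&x_{e-1}\\x_1&\cdots&x_e\end{pmatrix}$$
and is of one of three kinds:

- *free*: all $x_i$ are independent;
- *singular*: $x_0=x_e=0$;
- *Jordan*: $x_0=0$. This block has eigenvalue $s=0$, and constant row operations give the other eigenvalues in $\mathbb P^1$.

The embedding codimension of $Y$ at $s\in E$ is the number of singular blocks plus the number of Jordan blocks with eigenvalue $s$.

Suppose this number is one at $p=(0,s)$. Then a nontrivial constant combination $f_p$ of the entries of $R_1-sR_2$ lies in $\mathfrak m^2$, and it is unique up to a scalar. Its class in $I/\mathfrak mI$, up to a scalar, is preserved by equivalences.

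**Proposition 5.** *If $X$ is simple, then $Y$ has only ADE singularities, and the Jordan blocks have total size at most $7-m$.*

*Proof.* Suppose there is a singular block with $e$ columns. Perturb the other columns to free blocks with lower entries $y_1,\dots,y_{3-e}$. Let $v_1,\dots,v_{m-5+e}$ be the coordinates absent from the linear part.

After elimination, $Y$ is a hypersurface in the variables $s,y_j,v_j$ that is singular along $E$. Its transversal quadratic form is obtained by restricting
$$\sum_{i=1}^e s^{i-1}(q_{1i}-sq_{2i}),$$
where the $q_{ki}$ are the quadratic terms in the block. Here the block variables are set to $0$ and the upper free entries to $sy_j$.

The discriminant has degree at most $(3-e)(e+2)+e(m-5+e)=6+e(m-4)$ in $s$. Every polynomial of that degree occurs, because every form $\sum b_j(s)y_j^2+\sum c_j(s)v_j^2$ with $\deg b_j\le e+2$ and $\deg c_j\le e$ occurs. The cross-ratios of the zeros of the discriminant therefore vary, a contradiction.

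So there is no singular block, and $Y$ has isolated singularities. By Lemma 4, the deformations of $X$ induce versal deformations of them. They are therefore simple, hence ADE.

Finally suppose the Jordan size exceeds $7-m$. Then it is at least 2, and $K=\ker dM(0)$ has dimension at least 2. Perturb the Jordan part to have distinct eigenvalues $p,p',\dots$. The quadratic parts $q,q'$ of $f_p,f_{p'}$ on $K$ are invariants up to scalars and can be perturbed independently. So the ratios of the roots of $\det(q-\lambda q')$ vary, again a contradiction. ∎

If $Y$ has only ADE singularities, there is no singular block, and distinct Jordan blocks have distinct eigenvalues. Call $M$ *split* if it has these two properties and all Jordan blocks have size one.

## 4. Split matrices are triples of hypersurfaces

Let $R=\mathbb C\{t_1,\dots,t_{m-3}\}$ and $a_1,a_2,a_3\in\mathfrak m_R$. Append to $M_1(a)$ the row $-R_1-R_2$. The result is a $3\times3$ matrix $(m_{ij})$ with diagonal $a$, zero column sums, and one free coordinate in each column.

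So the $a_i$ may be permuted and multiplied by units. We also write $I$ for $(a_1,a_2,a_3)\subset R$, which defines the same scheme $Z$.

Near $s=0$ the transform $Y$ is the hypersurface $sx_1=a_1$. By symmetry, the singular points of $Y$ on $E$ correspond to the $a_i\in\mathfrak m^2$. Such a point has the same type as $a_i$, and $f_p=a_i$.

**Lemma 6.**
$$T^1(M_1(a))=\frac{R/(a_1)\oplus R/(a_2)\oplus R/(a_3)}{\{(\xi_1a_1,\xi_2a_2,\xi_3a_3):\ \xi_i\in\operatorname{Der}R,\ \ \xi_1\equiv\xi_2\equiv\xi_3 \bmod I\}} .$$
*The same holds with parameters.*

*Proof.* Modulo the derivatives $\partial_{x_i}$, a perturbation is determined by its diagonal in $\bigoplus\mathcal Oe_i$. Column operations give the relations $m_{ij}e_i$. Row operations give $m_{ji}e_i-m_{jk}e_k$, and taking $k=j$ yields $m_{ji}e_i$. So the $i$th summand becomes $\mathcal O/(\text{row }i,\text{ column }i)=R/(a_i)$.

For distinct $i,j,k$, the entry $m_{jk}$ maps to $-a_k$ in summand $i$ and to $0$ in the other two. Hence $\mathcal O$ maps onto the triples that are congruent modulo $I$. Dividing by the $\mathcal O$-multiples of the $t$-derivatives gives the formula. ∎

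**Every split $M$ is equivalent to some $M_1(a)$, and all its deformations arise by perturbing $a$.** To see this, restrict each free block to a general hyperplane in its variables, and set the unused variables to zero. We obtain a matrix in three variables whose linear part has three distinct eigenvalues, and so is equivalent to $M_1(0,0,0)$.

By Lemmas 6 and 2, the restricted matrix is equivalent to this linear part. Its versal unfolding is $M_1(a)$ with constants $a_i$. Since $M$ and its deformations unfold the restricted matrix, the claim follows.

**Lemma 7.** (a) *Suppose $a$ and $a'$ generate the same ideal $I$ of finite colength. Then $M_1(a)\sim M_1(a')$, provided that for each $i$ one of the following holds:*

1. *$a_i'=a_i\circ\phi_i$ for an automorphism $\phi_i\equiv\mathrm{id}\bmod I$;*
2. *$a_i$ and $a_i'$ are smooth;*
3. *$a_i$ and $a_i'$ have type $A_1$, and $a_i'-a_i\in\mathfrak mI$.*

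(b) *In a trivial family of matrices $M_1(a)$, the pairs of ideals $(a_1)\subset I$ are isomorphic.*

*Proof.* (a) Interpolate linearly, from $\mathrm{id}$ to $\phi_i$ in case 1 and from $a_i$ to $a_i'$ otherwise. Outside a finite set of parameters $\lambda\in\mathbb C$, the triple generates $I$, and the invertibility, smoothness or nondegeneracy persists. There $\partial_\lambda a_i$ lies in $I$ times the Jacobian ideal of $a_i$. By Lemma 6 the family is locally trivial over a connected set containing $0$ and $1$.

(b) Lemma 6 gives $\partial_\lambda a_i\equiv\xi_ia_i \bmod a_i$ with the $\xi_i$ congruent modulo $I$. The flow of $\partial_\lambda-\xi_1$ preserves $(a_1)$ and $I$. ∎

By Lemma 1, invariants of the pair $(a_1)\subset I$ can thus be used to disprove simplicity.

**Lemma 8.** *Let $M_1(a)$ be simple, with $m=5$ or $6$. Suppose $I=(\mathbf y,v^\ell)$ with $\ell\ge2$, where $\mathbf y$ denotes the other one or two coordinates of $R$. Suppose $f=a_1$ is singular and $\partial_v$ lies in the kernel of its Hessian. Then $f$ has type $A$. If $\ell\ge3$, then $f$ contains $v^3$, so $\ell=3$ and $f$ is $A_2$.*

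*Proof.* Suppose the Hessian kernel has dimension at least 2. Perturb $f$ so that it has dimension exactly 2. The three zeros of the cubic part of $f$ on the kernel and the tangent line of $Z$ have a varying cross-ratio. So the kernel is a line.

Suppose $\ell\ge3$ and $v^3$ is absent. Give $\mathbf y$ weight 2 and $v$ weight 1. Then $f=Q(\mathbf y,v^2)+(\text{higher weight})$ for a quadratic form $Q$. Perturbing $Q$ does not change $I+\mathfrak m^3=(\mathbf y,v^3)$. An automorphism preserving this ideal acts on $Q$ by separate linear changes of $\mathbf y$ and $v^2$. Hence
$$Q(0,1)\,\det Q(\cdot,0)\,/\det Q$$
is a varying invariant. ∎

## 5. Surfaces

Call a surface *good* if $Y$ has only ADE singularities. This condition is open, and it is necessary by Proposition 5. For split $M$, each $a_i$ is a power of $w$ times a unit, which gives the first line of the list. It remains to treat Jordan blocks of size 2 and 3.

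### A block of size two

The following computation also serves for threefolds. Consider $M_2(\alpha,\beta;c)$ with $\alpha,c\in R$ and $\beta\in R\{x\}$. Let $A,B,C\in T^1$ be the classes of the matrix units $E_{12},E_{13},E_{21}$.

The derivatives in $z,y,x$ give $E_{11}=0$, $E_{23}=-A$ and $E_{22}=-\beta_xB$. Each column $(p,q)^T$ gives
$$qC=0,\qquad pA=q\beta_xB,\qquad pB=qA.$$
Row operations give
$$xA+yB=0,\qquad (y+\alpha)A+\beta B=0,\qquad zC=\beta A+(y+\alpha)\beta_xB.$$
Combining these, we obtain
$$yA=\beta B,\quad zA=c\beta_xB,\quad 2xA=\alpha B=-2yB,\quad zB=cA,\quad (c,x,y,z)C=0,\tag{1}$$
$$\alpha A=-2\beta B,\qquad(\beta+x\beta_x)A=(\beta+x\beta_x)B=0.\tag{2}$$
For a coordinate $t$ of $R$ we have $D_t:=\alpha_tA+\beta_tB=-c_tC$. Multiplying by $x,c,y,z$ gives
$$xD_t=cD_t=0,\qquad x\beta_tA=\alpha_t\beta B,\qquad c(\beta_tA+\alpha_t\beta_xB)=0.\tag{3}$$

For a homogeneous matrix, (1) shows that $T^1$ is spanned in each weight by monomials in $RA+R\{x\}B+RC$. Apply Lemma 2 with $P$ the linear part. It follows that a matrix with a Jordan block of size 2 and ADE transform is equivalent to some $M_2(\alpha,\beta;c)$ with $\alpha,\beta\in\mathfrak m^2$.

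Near $s=\infty$, the transform $Y$ is $s^{-1}z=c$. Near $s=0$ it is
$$G=xs^2-\alpha s-\beta=0 .$$
For surfaces we may take $c=w^k$.

If $\beta$ contains $w^2$, apply Lemma 2 to $P=M_2(0,w^2;w^k)$ with $\operatorname{wt}(x,w)=(6,4)$. Here $w^2A=w^2B=xwB=w^kC=0$, so only the $x^lB$ have positive weight. We may then assume $\alpha=0$ and $\beta=w^2+h(x)$.

### A block of size three

For $M_3(0,0,0)$, the derivatives give $E_{22}=0$, $E_{12}=-E_{21}$ and $E_{11}=-E_{23}$. Column operations give
$$yE_{21}=zE_{21}=zE_{23}=0,\quad yE_{23}=xE_{21}=-zE_{13},\quad yE_{13}=-xE_{23}.$$
By Lemma 2, $M\sim M_3(\alpha,\beta,\gamma)$ with $\alpha,\beta,\gamma\in(x,w)^2\subset\mathbb C\{x,w\}$. The transform is smooth at $s=\infty$, and near $s=0$ it is
$$G=xs^3+\alpha s^2+\beta s-\gamma=0 .$$
After $w\mapsto w+\lambda x$ and scaling, the quadratic part $j^2\gamma$ is $xw+\lambda' w^2$, $w^2$, $x^2$ or $0$.

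### Principal parts

For $M_2$, put $p=\operatorname{ord}\alpha$ and $q=\operatorname{ord}\beta(0,w)$. For $M_3$, let $r=i+3k$ be minimal among the monomials $s^iw^k$ of $G$. The exponents used below are finite because $Y$ has isolated singularities. After scaling, $G$ has the following part of lowest weight.

| | condition | principal part of $G$ | $\operatorname{wt}(s,x,w)$ | type |
|---|---|---|---|---|
| $M_2$ | $q=2$ | $xs^2-w^2-x^l$ | $(l-1,2,l)$ | $D_{l+1}$ |
| | $xw$ in $\beta$, $p<q$ | $xs^2-w^ps-xw$ | $(1,2p-1,2)$ | $A_{2p}$ |
| | $xw$ in $\beta$, $3\le q\le p$ | $xs^2-xw-w^q$ | $(1,2q-2,2)$ | $A_{2q-1}$ |
| | $j^2\beta=x^2$, $p=2$ | $xs^2-w^2s-x^2$ | $(2,4,3)$ | $D_5$ |
| | $j^2\beta=x^2$, $p>2$, $q=3$ | $xs^2-x^2-w^3$ | $(3,6,4)$ | $E_6$ |
| $M_3$ | $j^2\gamma=xw+\lambda' w^2$ | $xs^3-xw\pm s^iw^k$ | $(1,r-3,3)$ | $A_{r-1}$ |
| | $j^2\gamma=w^2$, $x^2$ in $\beta$ | $xs^3+x^2s-w^2$ | $(2,4,5)$ | $D_6$ |
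| | $j^2\gamma=w^2$, $x^2$ not in $\beta$, $x^3$ in $\gamma$ | $xs^3-x^3-w^2$ | $(4,6,9)$ | $E_7$ |
| | $j^2\gamma=x^2$, $w^2$ in $\beta$ | $xs^3+w^2s-x^2$ | $(2,6,5)$ | $D_7$ |

In every other case, the weighted order of $G$ is at least the sum of the weights for one of $(1,1,1)$, $(1,2,1)$, $(1,1,2)$, $(1,3,2)$. Such a $G$ deforms to a simple elliptic singularity and is not ADE.

The rows of the table correspond to the listed matrices $P$ of shapes $M_2$ and $M_3$. By Lemma 2, the next lemma completes the surface case.

**Lemma 9.** *For each of these matrices, $T^1(P)$ has only negative weights.*

*Proof.* We use Lemma 4. In every row, $\kappa=\operatorname{wt}(sxw)-\operatorname{wt}G$ is positive. The Tjurina algebra of $G$ has top weight $\operatorname{wt}G-2\kappa$, the weight of the Hessian. That of $s^{-1}z=w^k$ is spanned by $1,\dots,w^{k-2}$. So $H^0(\mathcal T^1_Y)$ has only negative weights.

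The Euler field $\epsilon$ on the normal surface $Y$ vanishes only at the points $0,\infty\in E$. Consider
$$\Theta_Y\to\omega_Y^{-1}=\mathcal O_Y(-1),\qquad \xi\mapsto\xi\wedge\epsilon .$$
Its kernel is $\mathcal O_Y\epsilon$, and it is onto away from those two points. At each of them, the Hamiltonian field of a homogeneous coordinate $h$ maps to $\pm\operatorname{wt}(h)\,h$ times a generator. So the cokernel is a quotient of the two fibres of $\omega_Y^{-1}$.

Since $H^1(\mathcal O_Y)=H^1(\mathcal O_Y(-1))=0$, the space $H^1(\Theta_Y)$ is also a quotient of these fibres. The sheaf $\omega_Y$ is generated at $0$ by $\Omega=\operatorname{Res}(ds\,dx\,dw/G)$, and at $\infty$ by $s\Omega$. The two fibres therefore have weights $-\kappa$ and $-\kappa-\operatorname{wt}s$. ∎

## 6. Threefolds

Call a threefold *good* if $Z$ is curvilinear and every singular point $p$ of $Y$ is ADE and satisfies one of the following:

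- $\ell=1$, or $p$ is $A_1$;
- $\ell=2$, and either $p$ has type $A$ or $f_p\notin\mathfrak mI$;
- $\ell=3$, and either $p$ is $A_2$, or $p$ is $A_3$ and $f_p\notin\mathfrak mI$.

**Openness.** Mark nearby data with a prime. Then $Z'$ is curvilinear, $\ell'\le\ell$, and each $p'$ is a deformation of some $p$. If $\ell'<\ell$, the condition on $p$ implies the one on $p'$.

If $\ell'=\ell$, we need only check that $f_p\notin\mathfrak mI$ persists. Choose four constant combinations of entries that cut out a smooth curve containing $Z$. The condition says that $f_p$ has order exactly $\ell$ on this curve. The curve deforms with $M$, and $f_{p'}$ is close to $f_p$. So $f_{p'}$ has order at most $\ell=\ell'$ on the deformed curve, as required.

### The split case

Simple implies good by Proposition 5 and Lemma 8. Indeed, if $\ell\ge2$ and $\partial_v$ is not in the Hessian kernel of a singular $a_i$, then either $a_i$ is a node, or it contains $v^2$ and $\ell=2$.

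A plane double point containing $v^2$ has type $A$. One containing $v^3$ but not $v^2$ is $A_1$ or $A_2$. So for split matrices, goodness implies:

> (S) If $\ell\ge2$, the singular points of $Y$ have type $A$. If $\ell\ge3$, they are $A_1$ or $A_2$.

Now let $M$ be good. If $\ell=1$, two of the $a_i$ are coordinates, and Lemma 7 gives the first line of the list.

Let $\ell\ge2$. For each singular $a_i$ there are coordinates with $I=(y,v^\ell)$ in which $a_i$ lies in $\mathcal C_\ell$ up to a unit:

- For a node $yv$, we may assume $I=(y-h(v),v^\ell)$. Then $vh\in(v^\ell)$, so we may take $h=\lambda v^{\ell-1}$. This gives $yv$ or $yv+v^\ell$.
- For $\ell=2$, the scheme $Z$ is a tangent direction. The splitting lemma gives $v^2+y^k$ or $y^2+v^k$.
- For a cusp and $\ell=3$, use Lemma 3(b).

Each of these forms is weighted homogeneous. So for any unit $e(v)$ and a suitable exponent $\rho$, the substitution $(y,v)\mapsto(e^\rho y,ev)$ multiplies it by a unit. These substitutions induce all automorphisms of $Z$. The coordinate systems for the different $a_i$ can therefore be chosen to agree on $Z$. Lemma 7 now gives the second line of the list.

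### The non-split case

Here $M=M_2(\alpha,\beta;w)$ with $R=\mathbb C\{w,v\}$. We have $\ell\ge2$, and $f_p=\beta$ at the only singular point of $Y$. Put $Q=j^2\beta$. We show that $M$ is either listed, or neither good nor simple.

**Case 1: $Q$ contains $v^2$.** First consider any homogeneous $P=M_2(\alpha,\beta+v^2;w)$ with $\alpha,\beta$ independent of $v$ and possibly zero. We claim that $T^1(P)$ and $T^1(P|_{v=0})=T^1(P)/vT^1(P)$ agree in positive weights.

We have $vB=0$ and $C=-D_w$. By (1), $(x,y,z,w)A\subset\mathcal OB$. So $vT^1(P)=\mathbb C\{v\}\,vA$.

Let $a,b$ be the weights of the positions of $\alpha,\beta$, so that $2a=b+\operatorname{wt}x$. Relations (1)–(3) and Euler's identity give
$$0=\operatorname{wt}(w)\,w(\beta_wA+\alpha_w\beta_xB)=(\operatorname{wt}(w)\,w\beta_w+2a\,x\beta_x)A=b(\beta+x\beta_x)A=-bv^2A .$$
The remaining element $vA$ has weight $b/2-a<0$. This proves the claim.

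Apply Lemma 2 to $P=M_2(0,v^2;w)$ with $\operatorname{wt}(x,w,v)=(6,6,4)$. It gives
$$M\sim M_2(\alpha(w),\beta(x,w)+v^2;w).$$
Adding $v^2$ does not affect whether $G$ is ADE. By the claim, the applications of Lemma 2 to surfaces in §5 remain valid with $v^2$ added. We obtain the third line of the list.

**Case 2: $Q$ is degenerate and does not contain $v^2$.** Then $Q=ll'$ with $0\ne l\in\langle x,w\rangle$. Add $\varepsilon l$ to $\alpha$, which leaves $I$ unchanged.

The part of $G$ linear in $x,w,v$ becomes $s(sx-\varepsilon l)$. It has only simple zeros in $s$, so the new matrix is split. The quadratic part of $G$ becomes $-l(\varepsilon s+l')$, which has corank at least 2. This violates (S), so $M$ is not simple. It is not good either, since the original $G$ has corank at least 2 and $\beta$ lacks $v^2$.

**Case 3: $Q$ is nondegenerate and does not contain $v^2$.** Use $w\mapsto w+\lambda x$, then $v\mapsto v+\lambda'x+\lambda''w$, a column operation and scalings to make $Q=vw+x^2$ or $Q=vx+w^2$. The term $\alpha$ may now involve $x$. Three subcases have listed principal parts.

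| condition | principal $(\alpha,\beta)$ | $\operatorname{wt}(s,x,w,v)$ | type, $\ell$ |
|---|---|---|---|
| $Q=vw+x^2$, $v^2$ in $\alpha$ | $(v^2,\,vw+x^2)$ | $(2,4,5,3)$ | $A_3$, 2 |
| $Q=vx+w^2$, $v^2$ in $\alpha$ | $(v^2,\,vx+w^2)$ | $(2,6,5,4)$ | $A_4$, 2 |
| $Q=vw+x^2$, $v^2$ not in $\alpha$, $v^3$ in $\beta$ | $(0,\,vw+x^2+v^3)$ | $(3,6,8,4)$ | $A_3$, 3 |

For these principal parts, $A$ and $B$ generate $T^1$, and $D_v=0$. By (2) and (3), the ideal $\mathfrak a=(x\beta_w,w\beta_w,\beta+x\beta_x)$ annihilates $T^1$. Relations (1)–(3) then give, respectively:

- $\mathfrak a=(xv,wv,x^2)$, and $v^2A=w^2A=xwB=w^2B=v^3B=0$;
- $\mathfrak a=(xw,w^2,xv)$, and $v^2A=vwA=x^2B=v^2wB=v^3B=0$;
- $\mathfrak a=(xv,wv,3x^2+v^3)$, $wB=-3v^2B$, and $v^3A=w^2A=x^2B=v^3B=0$.

In each case the surviving monomials of $RA+R\{x\}B$ have negative weight. Lemma 2 gives the last line of the list.

Two subcases remain. In both, $\alpha$ lacks $v^2$, so $\ell\ge3$.

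*Suppose $Q=vw+x^2$ and $\beta$ lacks $v^3$.* Then $G$ has order at least 4 for the weights $(1,2,3,1)$. So it is neither $A_1$ nor $A_2$, and $M$ is not good. Adding $\varepsilon w$ to $\alpha$ preserves this bound and $I$, and makes $M$ split. This violates (S), so $M$ is not simple.

*Suppose $Q=vx+w^2$.* For the weights $(1,4,3,2)$,
$$G=xs^2-vx-w^2-\lambda svw-\nu v^3+(\text{weight}>6).$$
Its Milnor number is at least 5, so $M$ is not good.

Perturb $\lambda$ and $\nu$. For $\nu\ne0$, an isomorphism between members of this family induces a coordinate change in $s,x,w,v$. It carries one $G$ to a unit times the other, and preserves the pull-back $(x,w,v^3)$ of $I$. Up to higher weight, it therefore scales $s,v,w$ and sends $x$ to $dx+(e_0+e_1s)w$.

Comparing the coefficients of $s^2w$ and then of $s^3w$ gives $e_0=e_1=0$. So the change acts diagonally on principal parts, and $\lambda^2/\nu$ is a varying invariant. Thus $M$ is not simple.

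## 7. Fourfolds

By Proposition 5, a simple fourfold is $M_1(f,a_2,a_3)$, with $a_2,a_3$ smooth and $f$ smooth or ADE.

If $f$ is smooth, call $M$ *good* when $Z$ is simple. This is necessary, because $Z$ is an invariant and all its deformations arise by perturbing the $a_i$. It is an open condition. Lemma 7 and (G) give the first line of the list.

Now let $f$ be ADE. For a smooth $y\in I$, let a bar denote restriction to $y=0$. Call $M$ *good* if $\ell=2$, or if for some such $y$ one of the following holds:

(i) $\bar f$ is a node;

(ii) $f$ is $A_2$ and $\bar f$ is a cusp;

(iii) $f$ is $A_1$ and $\bar I$ contains a mild element.

**Openness.** Elements of $I$, including $y$, extend to the deformed ideal. So where $f$ stays singular, (i), (iii) and $\ell=2$ persist, and (ii) passes to (i), (ii) or (iii). In all cases $Z$ is simple, by Lemma 3 and (G). This covers the points where $f$ becomes smooth.

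**Simple implies good.** Suppose $Z$ is curvilinear and $\ell\ge3$. Write $I=(\mathbf y,v^\ell)$ and restrict to a general plane through the $v$-axis. If $\partial_v$ is not in the Hessian kernel, we get (i). Otherwise Lemma 8 gives (ii).

Suppose $Z$ has embedding dimension 2. Take $y=a_3$, so that $I=(f,y,h(u,v))$ with $h=\bar a_2\in\mathfrak m^2$. We argue in three steps.

*First, $\bar f$ has order 2.* Otherwise, for $\operatorname{wt}(y,u,v)=(2,1,1)$, we have $f=yl+c+\cdots$ and $h=q+\cdots$. Here $l,q,c$ are binary forms of degrees $1,2,3$, which we perturb freely. An isomorphism of pairs $(f)\subset I$ sends $y$ to $\lambda y+\lambda'q+\cdots$. So the pencil of cubics $\langle c,lq\rangle$ is a varying invariant.

*Second, $\bar I$ contains a mild element.* Otherwise $\bar I\subset(u,v^2)^2$ by Lemma 3(c). Perturb the weight 4 parts $Q_1,Q_2$ of $\bar f,h$. The pair $(f)\subset I$ determines $\bar I$ together with the line spanned by $\bar f$ in $\bar I/\mathfrak m\bar I$. Indeed, two choices of $y$ differ by an automorphism congruent to the identity modulo $I$, and this changes $f\in\mathfrak m^2$ only by an element of $\mathfrak mI$. So the flag $\langle Q_1\rangle\subset\langle Q_1,Q_2\rangle$ is a varying invariant.

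*Third, if (i) and (iii) fail, then (ii) holds.* We may assume $j^2\bar f=u^2$. Since $f$ is not $A_1$, the vector $\partial_v$ lies in its Hessian kernel. Adding $\varepsilon u$ to $a_2$ makes $Z$ curvilinear, with tangent $\partial_v$ and length at least 3. Lemma 8 gives (ii).

**Good implies listed.** For any smooth $y\in I$ we can write $I=(f,y,h(u,v))$. By Lemma 7, $M\sim M_1(f,y+h,y)$. So it suffices to normalize the pair $(f)\subset I$.

If $\ell=2$, then $I=(y,v,u^2)$ and $f$ contains $u^2$. The splitting lemma gives $f=u^2+g(y,v)$.

In case (i), the Morse lemma with parameter $y$ gives $f=uv+\varphi(y)$. Multiplying $u,v,y,f$ by units gives $f=uv+y^l$ and $h=u^p+v^q$.

In case (ii), Lemma 3(b) gives $\bar f=u^2+v^3$ and $h=g_r$. By versality, a coordinate change that is the identity on $y=0$ gives $f=u^2+v^3+\varphi(y)v+\psi(y)$. Since $f$ is $A_2$, the sum $\varphi v+\psi$ is $y^2$ times a unit. We absorb this unit into $y$.

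In case (iii), we may assume that $\ell>2$ and that (i) fails. Then $Z$ is not curvilinear and $j^2\bar f$ has rank one. Since $f-\bar f\in\mathfrak mI$, case 3 of Lemma 7 shows that only $\bar I$ and the line of $\bar f$ in $\bar I/\mathfrak m\bar I$ matter. Lemma 3 leaves three possibilities.

- $\bar I=(uv,u^2+v^2)$. This pencil of quadrics is spanned by its two squares, so we may take $(\bar f,h)=(u^2,v^2)$.
- $\bar I=(uv,u^p+v^q)$ with $2\le p\le q$ and $q\ge3$. Rank one forces $p=2$ and $(\bar f,h)=(u^2+v^q,uv)$.
- $\bar I=(u^2+v^3,g_r)$ with $r\ge6$. If $\bar f$ is a cusp, take it as the cusp in Lemma 3(b), which gives $(u^2+v^3,g_r)$. Otherwise $r=6$ and $(\bar f,h)=(u^2,v^3)$.

In each case we may take $f=\bar f+yv$. These are the last three rows of the fourfold table.

## 8. Fat points

In this section complete intersections are allowed, and "listed" includes (G). For an ideal $J\subset\mathcal O=\mathbb C\{x,y\}$, put
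$$\ell=\dim\mathcal O/J,\qquad h=\dim\mathcal O/(J+\mathfrak m^4).$$
Call $J$ *good* if one of the following holds:

(F1) $J$ contains a mild element;

(F2) $J=f\mathfrak m+(g)$ with $f$ mild;

(F3) $h\le6$, or $h=7$ and $\ell\le8$.

**Openness.** This is clear for (F1) and (F3). An ideal $f\mathfrak m+(g)$ has the matrix
$$\begin{pmatrix}y&x&0\\ b_1&b_2&f\end{pmatrix},\qquad g=yb_2-xb_1.\tag{4}$$
After a perturbation, a coordinate change and a column operation restore the first row. At the origin the ideal keeps its form, and at other points it contains the perturbed $f$.

It remains to show that every $J$ is either listed, or neither good nor simple. Ideals satisfying (F1) are listed by Lemma 3, so assume (F1) fails. We use two tests.

**Weight test.** *Give $x,y$ weights $2,1$. A matrix whose entries have weights at least $\left(\begin{smallmatrix}1&2&3\\2&3&4\end{smallmatrix}\right)$, up to permuting rows and columns, is not simple.*

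Indeed, the minors of a general such matrix have weights $4,5,6$. The first two have initial forms $Q_1$ and $yQ_2$. The flag $\langle Q_1\rangle\subset\langle Q_1,Q_2\rangle$ is an invariant, and matrices of the form (4) realize every flag.

**Block test.** *If, after constant row and column operations, the linear part of $M$ has a $2\times2$ zero block, then $M$ is not simple.*

Indeed, choose a $2\times3$ submatrix containing the block, and add $\varepsilon$ times the identity to the complementary square block. Eliminating these units leaves a $2\times3$ matrix with the chosen linear part. It deforms to $\left(\begin{smallmatrix}x&q_1&q_2\\y&q_3&q_4\end{smallmatrix}\right)$ with general $q_i\in\mathfrak m^2$. The cubic initial forms of this ideal form a varying pencil.

### Order two

By Lemma 3(c), $J\subset(x,y^2)^2$. Choose $f\in J$ monic of degree 2 in $x$, and let $a$ be maximal with $J\subset(f,y^a)$. Then $J=(f)+y^aJ'$, where $f\in J'\not\subset(x^2,y)$. Hence $J'=(x-p(y),y^d)$ with $p(0)=0$ and $d\ge0$, and $\ell=2a+d$.

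We can arrange $p=0$:

- This is immediate if $d\le1$.
- If $d\ge3$, then $f\in J'$ forces $p\in(y^2)$. Whenever $p\in(y^2)$, replace $x$ by $x-p$.
- If $d=2$ and $p'(0)\ne0$, then $J=(f,y^a(x-p))\supset\mathfrak m^{a+2}$. A change $y\mapsto y+\lambda x$ turns this into an ideal $(f,y^{a+1})$, which is the case $d=0$.

Thus
$$J=(f,xy^a,y^{a+d}),\qquad f=x^2+xr(y)+y^dq(y)\in(x,y^2)^2,$$
with $a\ge2$ and $a+d\ge4$.

If $a=2$, we may drop the term $xr$. According as $q$ has order $0$, order $1$ or higher order, $J$ is isomorphic to
$$(x^2+y^d,xy^2),\qquad (x^2+y^{d+1},xy^2,y^{d+2}),\qquad\text{or}\qquad (x^2,xy^2,y^{d+2}).$$
These are listed.

If $a\ge3$ and $\ell\le8$, then $(a,d)$ is $(4,0)$, $(3,1)$ or $(3,2)$. Completing the square gives $(x^2,y^4)$ or one of the three ideals in the third line of the list.

Let $a\ge3$ and $\ell\ge9$. Then $h=7$, so (F3) fails. So does (F2). Indeed, if $J=f_1\mathfrak m+(g)$ with $f_1$ mild, then $h=7$ forces $f_1$ to be a cusp with tangent $x=0$. Then $(f_1,g)$ has colength 6, and $\ell=7$.

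If this $J$ is a complete intersection, it is not in (G), so it is not simple. Otherwise $d\ge1$ and $q(0)=0$, and $J$ has the matrix
$$\begin{pmatrix}x+r&q&y^a\\-y^d&x&0\end{pmatrix}.$$
For $d\ge3$ the weight test applies. For $d\le2$ we have $a\ge4$. A change $x\mapsto x+\lambda y^2$ then removes $y^4$ from $f$, so that $q\in(y^3)$, and the weight test applies again.

### Order at least three

Ideals satisfying (F2) are listed, by Lemma 3 applied to $(f,g)$. So assume (F2) fails.

Complete intersections have $h\ge8$ and are not in (G). If the block test applies, then at most two minors have order 3, so again $h\ge8$. In both cases $J$ is neither good nor simple.

Assume therefore that $n\ge2$ and that the linear part $L$ has no $2\times2$ zero block. A square pencil has a singular member. So any $n$-dimensional space of constant column combinations contains one of the form (linear form)·(constant vector). Choose two independent such combinations. After row operations they are supported in two rows, so $n\le3$.

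**The case $n=3$.** Kronecker's form of the $3\times4$ pencil $L$ has an $e\times(e+1)$ block with rows $(\dots,x,y,\dots)$. If $e=1$, there is a zero block. If $e=0$, there is a zero column, and together with one further combination as above it gives a zero block. So $e\ge2$, and two rows of $L$ are
$$\begin{pmatrix}x&y&0&0\\0&x&y&0\end{pmatrix}.$$
The $\mathfrak m$-multiples of these columns generate $\mathfrak m^2\mathcal O^2$. So column operations remove all higher terms from these two rows of $M$.

The last entry of the third row is smooth, since $L$ has no zero column. Hence $J\cong x\mathfrak m^2+(y^q)$ with $q\ge3$, which is listed for $q\le5$.

For $q\ge6$ we have $h=7$ and $\ell\ge9$, so $J$ is not good. Take $(y^{q-2},0,0,x)$ as third row, and put $\varepsilon$ in position $(1,4)$. Elimination leaves
$$\begin{pmatrix}0&x&y\\y^{q-2}-x^2/\varepsilon&-xy/\varepsilon&0\end{pmatrix},$$
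which is not simple by the weight test.

**The case $n=2$.** We claim that some constant combination of the rows generates $\mathfrak m$. Otherwise the rows of $L$ span a space of maps $\mathbb C^3\to\mathfrak m/\mathfrak m^2$ of rank at most one. Such maps have a common 2-dimensional kernel or a common image line. The first gives a zero block. So does the second, because the minors of $L$ vanish.

So $M$ has the form (4), with $f\in\mathfrak m^2$ and $g\in\mathfrak m^3$. A mild element of $(f,g)$ could replace $f$, so there is none. Hence $(f,g)$ lies in $(x,y^2)^2$ or in $\mathfrak m^3$. In both cases $h\ge7$ and $\ell\ge9$, so $J$ is not good.

In the first case the weight test applies. In the second, perturb the cubic parts of $f$ and $g$. When they are coprime,
$$(f,g)\subset J:\mathfrak m\subset(f,g):\mathfrak m=(f,g)+\mathfrak m^4.$$
So the pencil they span is an invariant of $J$, and it varies.

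This completes the proof of the Theorem. ∎

## 9. Comparison with the tables of [FN]

Use the two entries of the third column of $M_1(a,b,y)$ as coordinates. Two column operations then give, after renaming variables,
$$M_1(a,b,y)\sim\begin{pmatrix}a(w,\mathbf u)&y&x\\z&w&b(y,\mathbf u)\end{pmatrix},$$
where $\mathbf u$ denotes the remaining variables. Together with Lemma 7, this converts our split forms into the types $J^{(4,1)}$, $J^{(4,2)}$, $J^{(4,3)}$, $J^{(5,1)}$, $J^{(5,2)}$ and $J^{(6,1)}$ of [FN].

Up to evident changes of coordinates, their types $J^{(3,1)}$, $J^{(3,2)}$, $J^{(3,3)}$ have the shapes $M_1$, $M_2$, $M_3$. Their type $J^{(4,4)}$ is $M_2(\alpha,\beta;w)$, with their $(x,y,z,w)$ equal to our $(y,w,x,z)$. A column operation trades $w^l$ in $\alpha$ for $w^{l-1}z$ in $\beta$.

In their notation, the threefold to be deleted and the one to be added are, respectively,
$$\begin{pmatrix}z&y&x+v^2\\x&w&y^2+z^2\end{pmatrix},\qquad\begin{pmatrix}z&y&x\\x&w&vy+z^2+v^3\end{pmatrix}.$$
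The first falls under Case 2 of §6. The second is isomorphic to no other entry, since it alone has $\ell=3$ and an $A_3$ point on $Y$.

The fourfolds to be added are
$$\begin{pmatrix}w&y&x\\z&w+h&u^2+y^2+v^3\end{pmatrix},\qquad h=v^2\ \text{ or }\ h=uv.$$
Their series is the only one in which $Y$ has an $A_2$ point, $\ker dM(0)$ is a plane, and the quadratic part of $f_p$ is degenerate on that plane. Within the series, the length $\ell=r$ distinguishes the members.
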